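\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sp}{\mathrm{Sp}}
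\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\title{A model for rational $G$-spaces over compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact Lie group $G$, we construct an algebraic model for the rational homotopy theory of $G$-spaces. A rational $G$-space of finite type is equivalently described by a diagram of commutative differential graded algebras, indexed by flags of closed subgroups, over an explicit diagram of polynomial rings. We extend the model to fixed point spaces with arbitrary fundamental groupoids, and we give a version with Lie algebras that needs no finiteness assumption. As an application, the rational $G$-homotopy type of a compact Hamiltonian K\"ahler $G$-manifold is a formal consequence of the equivariant cohomology rings of its fixed point sets. This generalizes results of Triantafillou for finite groups and of Mandell and Scull for abelian groups.
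\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homotopy types are difficult to classify, and much of the difficulty comes from torsion. Once torsion is discarded, the problem becomes one of algebra. Quillen \cite{Quillen} described simply connected rational spaces by differential graded Lie algebras. Sullivan \cite{Sullivan} showed that cochains give a fully faithful functor
\[
C^*(-;\Q)\colon(\Spc_\Q^{\ft})^{\op}\longrightarrow \CAlg(\Sp_\Q)
\]
from nilpotent rational spaces of finite type to commutative differential graded algebras. Over the real numbers, the algebra attached to a manifold is its de Rham complex. This is the basis of the theorem of Deligne, Griffiths, Morgan, and Sullivan \cite{DGMS} that compact K\"ahler manifolds are formal.

When a group $G$ acts, one has to keep track of all fixed point spaces, which form a presheaf on the orbit category $\Oo_G$. For finite $G$, Triantafillou \cite{Tri} modelled rational $G$-spaces by diagrams of commutative algebras on $\Oo_G$. The same diagrams appear in stable homotopy theory. Wimmer \cite{Wimmer} proved that they model rational commutative $G$-ring spectra with all norms. Tigilauri \cite[Theorem 1]{Tig} recovered this as the maximal case of an equivalence
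\begin{equation}\tag{i}\label{EqTig}
\NAlg_{\mathcal I}(\underline{\Sp}_{G,\Q}^{\otimes})\simeq\Fun(\Oo_{G,\mathcal I},\CAlg(\Sp_\Q)),
\end{equation}
valid for every indexing system $\mathcal I$; see also \cite{BDL}. Thus, for a finite group, the single $\infty$-category $\Fun(\Oo_G,\CAlg(\Sp_\Q))$ contains both the normed algebras and the cochains of $G$-spaces.

For a compact Lie group of positive dimension, this $\infty$-category still receives the cochains of $G$-spaces, but it is no longer an algebraic object. The orbit category is now topological, and its mapping spaces $(G/H)^K$ have rational homotopy in positive degrees. The problem is to replace it by an ordinary category and a diagram of rings. This is the unstable counterpart of the conjecture of Greenlees \cite{GreConj} on rational $G$-spectra. It was solved by Scull \cite{Scull} for the circle and by Mandell and Scull \cite{MS} for abelian compact Lie groups. Discrete groups are treated by Moreno-Fern\'andez and Stonek \cite{MFS}. We know of no earlier model for a non-abelian group of positive dimension. In this paper we give one for all compact Lie groups.

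\subsection{Flags of subgroups}

Two difficulties arise for non-abelian groups. First, an inclusion $K<H$ no longer induces a homomorphism between the Weyl groups. Second, the cohomology of their classifying spaces is no longer generated in degree two, so one cannot find compatible cochain models by choosing classes of line bundles.

The first difficulty is resolved by using flags $\sigma=(H_0<\dots<H_n)$ of closed subgroups. A flag has a Weyl group
\[
W_\sigma=\big(N_G(H_0)\cap\dots\cap N_G(H_n)\big)/H_0,
\]
which acts on $X^{H_n}$ for every $G$-space $X$ and maps to the Weyl group of every subflag. Flags form an ordinary category $\Ff$, in which the automorphism group of $\sigma$ is $\pi_0W_\sigma$. Writing $W_\sigma^e$ for the identity component, we have a diagram of graded polynomial rings
\[
R\colon\Ff\longrightarrow\{\text{graded $\Q$-algebras}\},\qquad R(\sigma)=H^*(BW_\sigma^e;\Q).
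\]
An \emph{$R$-algebra} is a diagram $A$ of commutative differential graded algebras on $\Ff$ with a map $R\to A$. We call $A$ \emph{cartesian} if
\[
R(\sigma)\otimes^{\mathbb L}_{R(\tau)}A(\tau)\longrightarrow A(\sigma)
\]
is a quasi-isomorphism whenever $\tau$ is a subflag of $\sigma$ with the same largest member. We call $A$ \emph{geometric} if, in addition, it has no cohomology in negative degrees and each $\Q\otimes^{\mathbb L}_{R(\sigma)}A(\sigma)$ is a finite product of connected algebras with minimal models of finite type.

The second difficulty is resolved by Theorem \ref{Formality}, which says that the whole diagram $\sigma\mapsto C^*(BW_\sigma^e;\Q)$ is formal. After fixing a formality equivalence, the cochains on the Borel constructions
\[
\Aa(X)(\sigma)=C^*\big((X^{H_n})_{hW_\sigma^e};\Q\big)
\]
define an $R$-algebra $\Aa(X)$ for every $G$-space $X$.

\subsection{Main results}

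We call a $G$-space \emph{rational of finite type} if each fixed point space is a finite, possibly empty, disjoint union of nilpotent rational spaces of finite type. In the statements below, quasi-isomorphisms of algebras are inverted.

\begin{introthm}[Theorem \ref{MainTh}]\label{IntroA}
Let $G$ be a compact Lie group. The functor $\Aa$ induces an equivalence of $\infty$-categories
\[
\{\text{rational $G$-spaces of finite type}\}^{\op}\simeq\{\text{geometric $R$-algebras}\}.
\]
Moreover, $\Map_G(X,Y)\simeq\Map_R(\Aa(Y),\Aa(X))$ for every $G$-space $X$ and every $Y$ that is rational of finite type.
\end{introthm}

The assumptions on components and fundamental groups can be removed. To the system $B$ of fundamental groupoids of the fixed point spaces we attach an ordinary category $\Ff_B$ and a diagram of algebras $R_B$. The latter is a Koszul complex over $R$, twisted by one class of degree two.

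\begin{introthm}[Theorem \ref{GeneralTh}]\label{IntroB}
Consider the $G$-spaces with system of fundamental groupoids $B$ for which all $\pi_n(X^H,x)$ with $n\geq2$ are finite-dimensional rational vector spaces. Their $\infty$-category is anti-equivalent to that of geometric $R_B$-algebras with simply connected fibres.
\end{introthm}

For the trivial group this is the setting of G\'omez-Tato, Halperin, and Tanr\'e \cite{GHT}. The finiteness assumption can instead be removed by following Quillen: Theorem \ref{LieTh} describes all pointed $G$-spaces with simply connected rational fixed points by Lie algebras over $R$.

For a $G$-manifold, the real version of the model is the diagram of Cartan complexes of the fixed point sets (Corollary \ref{RealType}). This leads to an equivariant version of the theorem of \cite{DGMS}.

\begin{introthm}[Theorem \ref{KaehlerTh}]\label{IntroC}
The formality equivalence can be chosen so that the following holds. For every compact K\"ahler manifold $X$ with a Hamiltonian action of $G$ by holomorphic isometries, the $R$-algebra $\Aa(X)$ is equivalent to its cohomology
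\[
(H_0<\dots<H_n)=\sigma\longmapsto H^*_{W_\sigma^e}(X^{H_n};\Q),
\]
naturally in equivariant holomorphic maps.
\end{introthm}

This applies to every smooth projective variety with a linear action of $G$. The cohomology diagram then determines the rational homotopy type of the orbit space $X/G$. If the components of the fixed point sets are nilpotent, it also determines the rational $G$-homotopy type of $X$ (Corollary \ref{KaehlerCor}). Earlier results of this kind are due to Fine and Triantafillou \cite{FT} for finite groups, to Scull \cite{ScullFormal} for tori, and to Teleman \cite{Teleman} and Lillywhite \cite{Lillywhite} for a single Borel construction.

Several ideas in the proofs are borrowed. Decomposing a category by chains of non-invertible morphisms goes back to S{\l}omi\'nska \cite{Slominska}. Diagrams of cohomology rings of classifying spaces are the basis of \cite{MS}, and flags with actions of component groups appear in the stable work of Greenlees \cite{GreToral}. Lemma \ref{Koszul} is a form of the Koszul duality used by Greenlees and Shipley \cite{GS}. Lemma \ref{Descent} is an infinitesimal form, for diagrams, of Sullivan's grading criterion for formality \cite[\S12]{Sullivan}. Cirici and Horel \cite{CH} obtain functorial formality for algebraic varieties from mixed Hodge theory, by a different method.

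\subsection{Outline}
Section \ref{Sec2} collects the preliminaries. In Section \ref{Sec3}, we show that the orbit category is a localization of a topological category of flags, which is fibred over $\Ff$ in the spaces $BW_\sigma^e$. In Section \ref{Sec4}, we prove that the cochains on these fibres form a formal diagram, first over $\C$ and then over $\Q$. Section \ref{Sec5} combines the two results and proves Theorems \ref{IntroA} and \ref{IntroB}. Section \ref{Sec6} treats manifolds and proves Theorem \ref{IntroC}.

\subsection{Notation and conventions}
We fix a compact Lie group $G$. Subgroups are closed. From now on, category means $\infty$-category, and ordinary categories are called $1$-categories. Topological categories are regarded as categories through the coherent nerve.

The letter $k$ denotes a field of characteristic zero. We write $\Dd(k)$ for its derived category, graded cohomologically, and $\CAlg_k$ for $\CAlg(\Dd(k))$. An object is \emph{coconnective} if it has no cohomology in negative degrees, and a superscript $\geq0$ denotes the coconnective objects. A cdga is an unbounded commutative differential graded algebra. Tensor products of modules are derived.

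\section{Preliminaries}\label{Sec2}

We recall what we need about orbit categories and rational spaces, and we describe local systems on classifying spaces by modules. Our references for higher categories are \cite{HTT} and \cite{HA}.

\subsection{Orbit categories}

We fix a set $\Cc$ of subgroups of $G$ that is closed under conjugation. Let $\Oo$ be the topological category of the orbits $G/H$ with $H\in\Cc$, so that $\Map(G/K,G/H)=(G/H)^K$. By Elmendorf's theorem \cite{Elmendorf,Piacenza}, taking fixed points identifies the category of $G$-CW complexes with isotropy in $\Cc$ with $\Fun(\Oo^{\op},\Spc)$. We refer to objects of this category as $G$-spaces. The introduction describes the case in which $\Cc$ contains all subgroups.

\begin{lem}\label{Open}
Let $K,H,N$ be subgroups of $G$ with $C_G(K)\leq N\leq N_G(K)$. The orbits of $N$ on $(G/H)^K$ are open. In particular, an $N$-map from an $N$-orbit to $(G/H)^K$ is a Serre fibration.
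\end{lem}

\begin{proof}
After conjugating $H$, we may consider the point $eH$, with $K\leq H$. The tangent space of the manifold $(G/H)^K$ at this point is $(\mathfrak g/\mathfrak h)^K$. As $K$ is compact, it is the image of $\mathfrak g^K$, which is the Lie algebra of $C_G(K)$. So the orbits are open. They are also closed, and a map between $N$-orbits is a fibre bundle.
\end{proof}

\subsection{Rational spaces}

\begin{rem}\label{Rect}
Let $I$ be a small $1$-category. By \cite[Propositions 7.1.4.11 and 1.3.4.25]{HA}, the category $\Fun(I,\CAlg_k)$ is presented by the projective model structure on strict diagrams of cdgas. This model structure is left proper. Hence, for a strict diagram $R$, the category $\Fun(I,\CAlg_k)_{R/}$ is obtained from the strict $R$-algebras by inverting the quasi-isomorphisms. We use this identification without further comment.
\end{rem}

Let $\Spc_\Q^{\ft}$ be the category of finite disjoint unions of nilpotent rational spaces whose rational cohomology is finite-dimensional in each degree. Let $\CAlg_\Q^{\ft}$ be the category of finite products of coconnective algebras with $H^0=\Q$ whose minimal model has finitely many generators in each degree.

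\begin{theo}[\cite{Sullivan,BG}]\label{SullivanTh}
The adjoint functors $C^*(-;\Q)\colon\Spc\rightleftarrows\CAlg_\Q^{\op}:\!\Map(-,\Q)$ restrict to inverse equivalences between $\Spc_\Q^{\ft}$ and $(\CAlg_\Q^{\ft})^{\op}$. On a finite union of nilpotent spaces of finite rational type, the unit is the rationalization.
\end{theo}

The references treat connected spaces. The statement extends to finite unions because a map from a finite product of algebras to $\Q$ factors through exactly one factor.

\subsection{Local systems and complete modules}

Let $Z$ be a simply connected space such that $H^*(Z;k)$ is a polynomial ring on finitely many generators $x_1,\dots,x_r$ of even degree. The main example is the classifying space of a compact connected Lie group. Put $A=C^*(Z;k)$. An $A$-module $M$ is \emph{complete} if, for each $i$, the tower
\[
\dots\xrightarrow{x_i}M[-2|x_i|]\xrightarrow{x_i}M[-|x_i|]\xrightarrow{x_i}M
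\]
has limit zero. Taking the limit over $Z$ defines a functor $\Gamma\colon\Fun(Z,\Dd(k))\to\Mod_A$. It has a symmetric monoidal left adjoint $L$, whose stalks are $L(M)_z=k\otimes_AM$.

\begin{lem}\label{Koszul}
The functor $\Gamma$ is fully faithful, and its image consists of the complete modules. Coconnective modules are complete and closed under $\otimes_A$. Both $\Gamma$ and $L$ preserve coconnective objects.
\end{lem}

\begin{proof}
The algebra $A$ is equivalent to its cohomology, since the latter is free. So $M\otimes_AN$ is the iterated cofibre of the maps $x_i\otimes1-1\otimes x_i$ on $M\otimes_kN$. As $|x_i|\geq2$, it is coconnective if $M$ and $N$ are. Taking $N=k$ shows that $L$ preserves coconnective objects and limits. The same holds for $\Gamma$.

Consider the counit $L\Gamma F\to F$. If $F$ is constant with value a vector space $V$, then $\Gamma F=A\otimes V$ and the counit is an equivalence. Since $Z$ is simply connected, every bounded $F$ is a finite extension of shifts of such systems. Since $L\Gamma$ preserves lower bounds on cohomology, the counit is then an equivalence for all $F$ that are bounded below. Every $F$ is the limit of its truncations $\tau^{\geq-n}F$, so $\Gamma$ is fully faithful.

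If $M$ is bounded below, the lower bounds of the terms of the tower tend to infinity, so $M$ is complete. Complete modules are closed under limits, so every $\Gamma F$ is complete. If $M$ is complete and the cofibre $M/x_i$ vanishes, then the tower is constant and $M=0$. As $M/x_i$ is again complete, induction shows that $L$ is conservative on complete modules. The unit $M\to\Gamma LM$ becomes an equivalence after applying $L$. Hence it is an equivalence when $M$ is complete.
\end{proof}

\begin{prop}\label{KoszulFamily}
Let $p\colon\Ss\to\Ff$ be a right fibration of small categories whose fibres are spaces $Z$ as above, and let $p_*$ denote right Kan extension. The functor
\[
p_*\colon\Fun(\Ss,\Dd(k))\longrightarrow\Mod_{p_*k}\big(\Fun(\Ff,\Dd(k))\big)
\]
is fully faithful, with image the objectwise complete modules. Its left adjoint is the symmetric monoidal functor $L(M)=k\otimes_{p^*p_*k}p^*M$. The same holds for the induced adjunctions on commutative algebras and on Lie algebras.
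\end{prop}

\begin{proof}
Right Kan extension along a right fibration is computed by limits over the fibres. So the adjunction restricts on each fibre to that of Lemma \ref{Koszul}, and the unit and counit can be examined there. A symmetric monoidal left adjoint induces an adjunction on algebras with the same underlying unit and counit.
\end{proof}

\section{A model for the orbit category}\label{Sec3}

In this section, we replace $\Oo$ by a topological category of flags. The gain is that this category is a right fibration over its homotopy category, so that Proposition \ref{KoszulFamily} applies to it.

\subsection{The category of flags}

\begin{cons}\label{Flags}
A \emph{flag} is a nonempty finite chain $\sigma=(H_0<\dots<H_n)$ in $\Cc$. We write $b(\sigma)=H_0$ and $t(\sigma)=H_n$ for its bottom and its top, and we put
\[
N_\sigma=\textstyle\bigcap_iN_G(H_i),\qquad W_\sigma=N_\sigma/b(\sigma).
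\]
Let $\Ss$ be the topological category whose objects are the flags, with
\[
\Map(\tau,\sigma)=\{g\in G\mid g\tau g^{-1}\text{ is a subflag of }\sigma\}/b(\tau).
\]
Composition is multiplication in $G$. It is well defined because $g^{-1}b(\sigma)g\leq b(\tau)$ for such $g$. Let $\Ff$ be the homotopy category of $\Ss$, and let $p\colon\Ss\to\Ff$ be the projection.

A morphism $g\colon\tau\to\sigma$ induces a homomorphism $W_\sigma\to W_\tau$ by $n\mapsto g^{-1}ng$. Inner automorphisms of $W_\tau^e$ act trivially on the cohomology of its classifying space, so $R(\sigma)=H^*(BW_\sigma^e;\Q)$ is a covariant functor on $\Ff$.
\end{cons}

A compact Lie group is not isomorphic to a proper subgroup of itself, as one sees from the dimension and the number of components. Hence the members of a flag are pairwise non-conjugate, and $\Map(\tau,\sigma)$ is either empty or a $W_\tau$-torsor.

\begin{lem}\label{RightFib}
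The functor $p\colon\Ss\to\Ff$ is a right fibration with fibre $BW_\sigma^e$ over $\sigma$.
\end{lem}

\begin{proof}
Let $g\colon\tau\to\sigma$ be a morphism and let $\rho$ be a flag. If $\Map(\rho,\tau)$ is nonempty, then composition with $g$ is a map of $W_\rho$-torsors $\Map(\rho,\tau)\to\Map(\rho,\sigma)$, hence a homeomorphism. Whether or not it is empty, the square formed by this map and the induced map on $\pi_0$ is homotopy cartesian. So every morphism is $p$-cartesian by \cite[Proposition 2.4.1.10]{HTT}. Finally, $p$ is full and bijective on objects, and the fibre over $\sigma$ has one object with automorphism group $W_\sigma^e$.
\end{proof}

\subsection{The orbit category as a localization}

\begin{cons}
We define continuous functors
\[
\lambda\colon\Ss\to\Oo,\quad\sigma\mapsto G/t(\sigma),\qquad\text{and}\qquad\beta\colon\Ss\to\Oo^{\op},\quad\sigma\mapsto G/b(\sigma).
\]
On a morphism $g\colon\tau\to\sigma$, they are given by $x\,t(\tau)\mapsto xg^{-1}t(\sigma)$ and $x\,b(\sigma)\mapsto xg\,b(\tau)$. We say that $g$ \emph{preserves the top} if $\lambda(g)$ is invertible, that is, if $g\,t(\tau)g^{-1}=t(\sigma)$. Similarly, $g$ \emph{preserves the bottom} if $\beta(g)$ is invertible.
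\end{cons}

\begin{prop}\label{Localization}
Let $\mathcal V$ be a cocomplete category. The functors
\[
\lambda^*\colon\Fun(\Oo,\mathcal V)\to\Fun(\Ss,\mathcal V)\qquad\text{and}\qquad\beta^*\colon\Fun(\Oo^{\op},\mathcal V)\to\Fun(\Ss,\mathcal V)
\]
are fully faithful. Their images consist of the functors that invert the morphisms preserving the top and the bottom, respectively. The statement for $\lambda$ remains true after base change along any right fibration over $\Oo$.
\end{prop}

\begin{proof}
Let $\pi$ be either functor and let $x$ be an object of its target. Let $\Ss_{/x}$ be the comma category, and let $\Ss_x$ be its full subcategory on the objects for which $\pi(\sigma)\to x$ is invertible. We will show that $\Ss_x$ is reflective in $\Ss_{/x}$ and has an initial object.

This is enough. Indeed, the inclusion of $\Ss_x$ is then cofinal, and $\Ss_x$ is weakly contractible. If $F$ inverts the morphisms that $\pi$ inverts, it inverts all morphisms of $\Ss_x$. So the left Kan extension satisfies
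\[
(\pi_!F)(x)\simeq\colim_{\Ss_x}F\simeq F(\sigma)
\]
for any object of $\Ss_x$ with underlying flag $\sigma$. Thus the unit $F\to\pi^*\pi_!F$ is an equivalence. Since $\pi$ is essentially surjective, $\pi^*$ is conservative, and the counit is an equivalence by the triangle identity.

Consider $\pi=\lambda$ and $x=G/H$. Every object of $\Ss_{/x}$ is equivalent to a flag of subgroups of $H$, equipped with the projection to $G/H$. For two such flags, the mapping space in $\Ss_{/x}$ is the homotopy fibre over $eH$ of
\[
\Map(\tau,\sigma)\longrightarrow(G/H)^{t(\tau)},\qquad g\mapsto g^{-1}H.
\]
This map is equivariant for $N_\tau$, which contains $C_G(t(\tau))$. By Lemma \ref{Open} it is a fibration, so the mapping space is
\[
\{h\in H\mid h\tau h^{-1}\subseteq\sigma\}/b(\tau).
\]
The subcategory $\Ss_x$ consists of the flags with top $H$. If $\sigma$ has top $H$, the displayed space does not change when $H$ is added to $\tau$. So $\tau\to\tau\cup\{H\}$ is a reflection into $\Ss_x$. The displayed space is a point for $\tau=(H)$, which is therefore initial in $\Ss_x$.

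Now consider $\pi=\beta$ and $x=G/K$. Every object of $\Ss_{/x}$ is equivalent to a flag of subgroups containing $K$, equipped with the projection from $G/K$. The mapping space from $\tau$ to $\sigma$ is the homotopy fibre of the inclusion $\Map(\tau,\sigma)\to(G/b(\tau))^K$ over the identity coset. Suppose that $b(\sigma)=K$, and consider the square
\[
\begin{tikzcd}
\Map(\tau\cup\{K\},\sigma)\arrow[r]\arrow[d]&(G/K)^K\arrow[d]\\
\Map(\tau,\sigma)\arrow[r]&(G/b(\tau))^K.
\end{tikzcd}
\]
It is a pullback of topological spaces: both the upper left corner and the pullback consist of the cosets $nK$ with $n\in N_G(K)$ and $n\tau n^{-1}\subseteq\sigma$. The right vertical map is a fibration by Lemma \ref{Open}. So the horizontal homotopy fibres agree, and $\tau\to\tau\cup\{K\}$ is a reflection into $\Ss_x$. For $\tau=(K)$ the horizontal maps are homeomorphisms, so $(K)$ is initial in $\Ss_x$.

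Finally, a right fibration induces equivalences on slice categories. Base change along it therefore does not alter the categories $\Ss_{/x}$ and $\Ss_x$.
\end{proof}

\section{A model for the cochains on the Weyl groups}\label{Sec4}

The goal of this section is to identify $p_*\Q$ with the diagram of rings $R$. Over $\C$ we do this with the Cartan complex, which is strictly functorial on $\Ff$. We then descend to $\Q$ by an argument that works for infinite diagrams.

\subsection{The Cartan diagram}

\begin{cons}\label{Borel}
Let $X$ be a $G$-space. The left Kan extension of $\lambda^*X$ along $\Ss^{\op}\to\Ff^{\op}$ is computed on the fibres. It is the functor
\[
\sigma\longmapsto X_\sigma=(X^{t(\sigma)})_{hW_\sigma^e}.
\]
We define $\Aa_k(X)\in\Fun(\Ff,\CAlg_k)$ by $\Aa_k(X)(\sigma)=C^*(X_\sigma;k)$. Equivalently, $\Aa_k(X)=p_*\lambda^*C^*(X;k)$, where $C^*(X;k)$ denotes the functor $G/H\mapsto C^*(X^H;k)$. It is an algebra over $\Aa_k(*)=p_*k$. We omit $k$ from the notation when $k=\Q$.
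\end{cons}

\begin{cons}
Let $k$ be $\R$ or $\C$. For a compact Lie group $W$ with Lie algebra $\mathfrak w$ and a $W$-manifold $P$, the Cartan complex is the cdga
\[
\Omega_W(P)=\big(\Sym(\mathfrak w^*)\otimes\Omega^*(P;k)\big)^W,\qquad d_W=d-\textstyle\sum_\alpha u^\alpha\iota_{\xi_\alpha}.
\]
Here $\xi_\alpha$ is a basis of $\mathfrak w$, and the dual basis $u^\alpha$ has degree two. The complex is functorial in pairs consisting of a homomorphism and an equivariant map. The pair defined by an element of $W$ acts as the identity. Two representatives of a morphism $\tau\to\sigma$ of $\Ff$ differ by an element of $W_\tau^e$. Hence, for a $G$-manifold $M$,
\[
\Omega_\Ff(M)(\sigma)=\Omega_{W_\sigma^e}(M^{t(\sigma)})
\]
is a strict diagram of cdgas on $\Ff$. We call it the \emph{Cartan diagram} of $M$.
\end{cons}

\begin{prop}\label{deRham}
For $k=\R$ or $\C$, there is an equivalence $\Aa_k(M)\simeq\Omega_\Ff(M)$ in $\Fun(\Ff,\CAlg_k)$, natural in smooth $G$-maps.
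\end{prop}

\begin{proof}
Consider the manifolds
\[
P_n(\sigma)=(G/b(\sigma))^{n+1}\times M^{t(\sigma)}.
\]
Through $\beta$ and $\lambda$, they form a simplicial object in continuous functors on $\Ss^{\op}$. Its colimit is $\lambda^*M$, because the \v Cech nerve of the nonempty space $G/b(\sigma)$ is contractible. The group $W_\sigma$ acts freely on $P_n(\sigma)$. The quotient manifolds $Z_n(\sigma)=P_n(\sigma)/W_\sigma^e$ form a simplicial object in strict functors on $\Ff^{\op}$.

The quotient map $P_n\to p^*Z_n$ is adjoint to a map from the left Kan extension of $P_n$ to $Z_n$. This map is an equivalence, since it compares the homotopy orbits and the orbits of a free action. Therefore $M_\sigma\simeq\colim_{\Delta^{\op}}Z_\bullet(\sigma)$, naturally in $\sigma$ and $M$. By the natural multiplicative form of the de Rham theorem \cite{Sullivan}, we obtain
\[
\Aa_k(M)\simeq\lim\nolimits_\Delta\Omega^*(Z_\bullet;k).
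\]

We now have maps of cosimplicial cdgas, strictly natural in $\sigma\in\Ff$ and in $M$,
\[
\Omega^*(Z_\bullet(\sigma);k)\longrightarrow\Omega_{W_\sigma^e}(P_\bullet(\sigma))\longleftarrow\Omega_{W_\sigma^e}(M^{t(\sigma)}).
\]
The left map includes the basic forms. It is a quasi-isomorphism in each cosimplicial degree, by Cartan's theorem on free actions \cite[Chapter 5]{GuSt}. The right map is a coaugmentation. In each polynomial degree and form degree it gives an exact cosimplicial vector space. Indeed, before taking invariants a point of $G/b(\sigma)$ provides a contraction, and exactness passes to the invariants by averaging. All complexes are concentrated in nonnegative degrees, so both maps become equivalences after taking the limit over $\Delta$.
\end{proof}

\subsection{Descent of formality}

\begin{lem}\label{Descent}
Let $I$ be a small $1$-category and let $A$ be an $I$-diagram of cdgas over $\Q$. Suppose that $A\otimes\C$ is equivalent to a diagram with zero differential. Then $A$ is equivalent to $H^*(A)$, by an equivalence inducing the identity on cohomology.
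\end{lem}

\begin{proof}
We first construct a natural derivation of $A$ that acts on $H^n(A)$ as multiplication by $n$. We may assume that $A$ is projectively cofibrant. Then $A_\C=A\otimes\C$ is cofibrant as well, so there is a quasi-isomorphism $f\colon A_\C\to H$ to a diagram with zero differential. It is necessarily surjective. Let $\varepsilon$ have degree zero and square zero. The map of square-zero extensions
\[
1\oplus f\colon A_\C\oplus\varepsilon A_\C\longrightarrow A_\C\oplus\varepsilon H
\]
is a trivial fibration. The formula $a\mapsto a+\varepsilon|a|f(a)$ defines a map of diagrams of cdgas from $A_\C$ to the target. A lift of it has the form $a\mapsto a+\varepsilon\xi_\C(a)$. Here $\xi_\C$ is a natural derivation of degree zero that commutes with $d$ and acts on $H^n$ as multiplication by $n$.

Choose a $\Q$-linear map $r\colon\C\to\Q$ with $r(1)=1$, and put $\xi(a)=(1\otimes r)\,\xi_\C(a\otimes1)$. Since $1\otimes r$ is a map of $A$-modules, $\xi$ is a natural derivation of $A$ with the same two properties.

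Next, we use $\xi$ to produce a grading. Let $s$ have degree zero. For $n\in\mathbb Z$, let $E_n$ be $\Q[s,ds]\otimes A$ with the differential
\[
d_A+ds\cdot(\partial_s+\xi-n).
\]
Multiplication defines chain maps $E_m\otimes E_n\to E_{m+n}$. So $E=\bigoplus_nE_n$ is a diagram of cdgas, and setting $s=ds=0$ gives a map $E\to A$.

The complex $E_n$ is the fibre of $\partial_s+\xi-n$ acting on $A[s]$. On $H^j(A)[s]$ this operator is $\partial_s+(j-n)$. It is bijective for $j\neq n$, and for $j=n$ it is surjective with kernel $H^n(A)$. So the cohomology of $E_n$ is concentrated in degree $n$ and maps isomorphically to $H^n(A)$. The truncations $\tau^{\leq n}E_n$ span a subalgebra of $E$, and we obtain quasi-isomorphisms of diagrams of cdgas
\[
A\longleftarrow\textstyle\bigoplus_n\tau^{\leq n}E_n\longrightarrow\bigoplus_nH^n(E_n)=H^*(A).\qedhere
\]
\end{proof}

\begin{theo}\label{Formality}
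There is an equivalence $\Aa(*)\simeq R$ in $\Fun(\Ff,\CAlg_\Q)$ inducing the identity on cohomology.
\end{theo}

\begin{proof}
The spaces $BW_\sigma^e$ are of finite type, so $\Aa(*)\otimes\C\simeq\Aa_\C(*)$. By Proposition \ref{deRham}, this is equivalent to the diagram $\sigma\mapsto\Sym(\mathfrak w_\sigma^*\otimes\C)^{W_\sigma^e}$, which has zero differential. Now apply Lemma \ref{Descent}.
\end{proof}

\section{A model for rational $G$-spaces}\label{Sec5}

We fix an equivalence as in Theorem \ref{Formality}, so that $\Aa(X)$ becomes an $R$-algebra for every $G$-space $X$. All results of this section hold for any such choice.

\subsection{Commutative algebras}

\begin{defi}\label{Geometric}
Let $A$ be an $R$-algebra. Its \emph{fibre} at $\sigma$ is $\Q\otimes_{R(\sigma)}A(\sigma)$. We call $A$ \emph{cartesian} if $R(\sigma)\otimes_{R(\tau)}A(\tau)\to A(\sigma)$ is an equivalence for every morphism $\tau\to\sigma$ that preserves the top. We call $A$ \emph{geometric} if it is coconnective and cartesian, and its fibres lie in $\CAlg_\Q^{\ft}$.
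\end{defi}

\begin{theo}\label{CochainTh}
The functor $p_*\lambda^*$ is an equivalence from $\Fun(\Oo,\CAlg_\Q^{\geq0})$ to the category of coconnective cartesian $R$-algebras. The fibre of $p_*\lambda^*F$ at $\sigma$ is $F(G/t(\sigma))$.
\end{theo}

\begin{proof}
By Lemma \ref{RightFib}, Proposition \ref{KoszulFamily} applies to $p$. Together with Lemma \ref{Koszul} and Theorem \ref{Formality}, it shows that $p_*$ and $L$ are inverse equivalences between $\Fun(\Ss,\CAlg_\Q^{\geq0})$ and the coconnective $R$-algebras. The value $L(A)(\sigma)$ is the fibre of $A$ at $\sigma$.

For a morphism $\tau\to\sigma$ of $\Ss$, the map $L(A)(\tau)\to L(A)(\sigma)$ is obtained by applying $\Q\otimes_{R(\sigma)}-$ to
\[
R(\sigma)\otimes_{R(\tau)}A(\tau)\longrightarrow A(\sigma).
\]
Both sides are coconnective, so by Lemma \ref{Koszul} one of these two maps is an equivalence if and only if the other is. Hence $A$ is cartesian exactly when $L(A)$ inverts the morphisms that preserve the top. By Proposition \ref{Localization}, such functors form the image of the fully faithful functor $\lambda^*$.
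\end{proof}

We can now prove the main theorem.

\begin{theo}\label{MainTh}
The functor $\Aa$ restricts to an equivalence from $\Fun(\Oo^{\op},\Spc_\Q^{\ft})^{\op}$ to the category of geometric $R$-algebras. For every $G$-space $X$ and every $Y\in\Fun(\Oo^{\op},\Spc_\Q^{\ft})$, it induces an equivalence
\[
\Map_G(X,Y)\simeq\Map_R(\Aa(Y),\Aa(X)).
\]
\end{theo}

\begin{proof}
Apply the adjunction of Theorem \ref{SullivanTh} objectwise. It restricts to an equivalence
\[
C^*(-;\Q)\colon\Fun(\Oo^{\op},\Spc_\Q^{\ft})^{\op}\simeq\Fun(\Oo,\CAlg_\Q^{\ft}).
\]
Its unit is an equivalence on $Y$, so $\Map_G(X,Y)\simeq\Map(C^*(Y;\Q),C^*(X;\Q))$. Cochain algebras are coconnective, and $\Aa=p_*\lambda^*C^*(-;\Q)$. Both claims now follow from Theorem \ref{CochainTh}.
\end{proof}

\begin{rem}
Let $M$ be a compact $G$-manifold. To compute maps out of $M$, we may take $\Cc$ to be the set of its isotropy groups, which has finitely many conjugacy classes. By Lemma \ref{Open} and compactness, the subgroups of $H$ that are $G$-conjugate to a given $K$ fall into finitely many $H$-conjugacy classes. Descending along a flag, we see that $\Ff$ is then equivalent to a finite category. So the model involves only finitely many cdgas.
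\end{rem}

\begin{ex}
Let $G=SU(2)$, and let $\Cc$ consist of the trivial group and the maximal tori. Up to isomorphism the flags are $(1)$, $(T)$, and $(1<T)$, with Weyl groups $SU(2)$, $C_2$, and $N_G(T)$. The corresponding rings are $\Q[c^2]$, $\Q$, and $\Q[c]$, where $|c|=2$ and $C_2$ acts by $c\mapsto-c$. Up to equivalence, a cartesian algebra is therefore given by a $\Q[c^2]$-algebra $A_1$, a cdga $A_T$ with an action of $C_2$, and a map of $\Q[c^2]$-algebras
\[
A_1\longrightarrow(\Q[c]\otimes A_T)^{C_2}.
\]
\end{ex}

\begin{ex}
For abelian $G$ we have $W_\sigma=G/b(\sigma)$, so $R$ is built from the cohomology rings of quotient tori, as in \cite{MS}. For finite $G$ we have $\Ss=\Ff$ and $R=\Q$, and cartesian algebras are the diagrams on $\Oo_G$ used in \cite{Tri}. In this case, (\ref{EqTig}) turns Theorem \ref{MainTh} into a fully faithful contravariant embedding of the rational $G$-spaces of finite type into normed algebras in rational $G$-spectra.
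\end{ex}

\subsection{Arbitrary fundamental groupoids}

Let $B$ be a $G$-space whose fixed point spaces are $1$-truncated. Every $G$-space maps to such an object, namely to the system of fundamental groupoids of its fixed point spaces.

\begin{cons}\label{ConsB}
Let $\Oo_B\to\Oo$ be the right fibration classified by $B$, and let $\Ss_B=\Ss\times_\Oo\Oo_B$. The right fibration $\Ss_B\to\Ff$ is classified by the Borel constructions $B_\sigma$ of Construction \ref{Borel}. Let $\Ff_B\to\Ff$ be the right fibration classified by their fundamental groupoids. Then $\Ff_B$ is a $1$-category, whose objects we write as pairs $(\sigma,y)$ with $y\in B^{t(\sigma)}$. We obtain a right fibration
\[
p_B\colon\Ss_B\longrightarrow\Ff_B,
\]
whose fibre over $(\sigma,y)$ is the universal cover $\widetilde B_{\sigma,y}$ of the component of $y$ in $B_\sigma$. We pull $R$ back to $\Ff_B$, and get a map $R\to(p_B)_*\Q$. Let
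\[
U(\sigma,y)\subseteq R^2(\sigma)=\Hom(\pi_1W_\sigma^e,\Q)
\]
consist of the homomorphisms that vanish on the kernel of the orbit map $\pi_1W_\sigma^e\to\pi_1(B^{t(\sigma)},y)$.
\end{cons}

\begin{prop}\label{BaseB}
The cohomology of $\widetilde B_{\sigma,y}$ is the polynomial ring $R(\sigma)/(U(\sigma,y))$. There is a class $\kappa\in\Ext^2_{\Ff_B}(U,\Q)$ such that
\[
(p_B)_*\Q\simeq R\otimes_{\Sym(U[-2])}\Q,
\]
where $U[-2]$ maps to $R$ by the inclusion and to $\Q$ by $\kappa$.
\end{prop}

\begin{proof}
Consider the fibration $B^{t(\sigma)}\to B_\sigma\to BW_\sigma^e$. Its long exact sequence shows that $\widetilde B_{\sigma,y}\to BW_\sigma^e$ is an isomorphism on $\pi_n$ for $n\geq3$. On $\pi_2$ it is the inclusion of the kernel of the orbit map. So the rational homotopy of $\widetilde B_{\sigma,y}$ is finite-dimensional and even, and its cohomology is polynomial. On indecomposables, the map from $R(\sigma)$ is surjective with kernel $U(\sigma,y)$. This proves the first claim and shows that $U$ is a subfunctor of $R^2$.

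Put $C=(p_B)_*\Q$. The fibres of $p_B$ are simply connected, so the cofibre of $\Q\to C$ has cohomology in degrees at least two. The space of maps from $U[-2]$ to this cofibre is therefore the set $\Hom(U,H^2C)$. The composite $U[-2]\to R\to C$ is zero on $H^2$, so it factors canonically through a map $\kappa\colon U[-2]\to\Q$. This yields a map of $R$-algebras
\[
R\otimes_{\Sym(U[-2])}\Q\longrightarrow C.
\]
At a single object of $\Ff_B$ the class $\kappa$ vanishes, and a basis of $U(\sigma,y)$ is a regular sequence in $R(\sigma)$. So the cohomology of both sides is the quotient $R(\sigma)/(U(\sigma,y))$, and the map is an equivalence.
\end{proof}

To make this strict, choose a projective resolution $\epsilon\colon P_\bullet\to U$ of functors on $\Ff_B$ and a cocycle $\kappa\colon P_2\to\Q$. Define
\[
R_B=R\otimes\Sym(\bar P_\bullet),\qquad d\bar a=\epsilon(a)-\kappa(a)-\overline{\partial a},
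\]
where $\bar P_i$ is a copy of $P_i$ in degree $1-i$, and $\epsilon$ and $\kappa$ are extended by zero. This is the Koszul complex computing the tensor product in Proposition \ref{BaseB}. If $U=0$, for example if all fundamental groups of $B$ are torsion, we may take $R_B=R$. Definition \ref{Geometric} makes sense for $R_B$-algebras. We call a fibre \emph{simply connected} if it has $H^0=\Q$ and $H^1=0$.

\begin{theo}\label{GeneralTh}
The category of geometric $R_B$-algebras is anti-equivalent to the category of $G$-spaces $X$ over $B$ for which all homotopy fibres of all maps $X^H\to B^H$ lie in $\Spc_\Q^{\ft}$. The algebras with simply connected fibres correspond to those $X$ for which $X\to B$ identifies $B$ with the fundamental groupoids of $X$, and all $\pi_n(X^H,x)$ with $n\geq2$ are finite-dimensional rational vector spaces.
\end{theo}

\begin{proof}
A $G$-space over $B$ is the same as a presheaf on $\Oo_B$, whose values are the homotopy fibres in the statement. Proposition \ref{KoszulFamily} applies to $p_B$, and $(p_B)_*\Q\simeq R_B$, both by Proposition \ref{BaseB}. Proposition \ref{Localization} applies to $\Ss_B\to\Oo_B$. These are the only inputs of the proofs of Theorems \ref{CochainTh} and \ref{MainTh} besides Theorem \ref{SullivanTh}, so those proofs give the first claim.

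The homotopy fibres of $X^H\to B^H$ are simply connected exactly when this map is an equivalence on fundamental groupoids. They are then the universal covers of the components of $X^H$, which gives the second claim.
\end{proof}

\begin{ex}
The class $\kappa$ need not vanish. Let the circle act freely on the total space $B$ of a principal circle bundle over the two-dimensional torus, and let $\Cc=\{1\}$. Then $\Ff_B$ is the groupoid $B\mathbb Z^2$, we have $U=\Q$, and $\kappa\in H^2(\mathbb Z^2;\Q)$ is the Euler class of the bundle.
\end{ex}

\subsection{Lie algebras}

Homotopy groups have the opposite variance to cochains, so we now use $\beta$ in place of $\lambda$. By an \emph{$R$-Lie algebra} we mean a Lie algebra object in the derived category $\Mod_R(\Fun(\Ff,\Dd(\Q)))$ of diagrams of $R$-modules.

\begin{theo}\label{LieTh}
The category of pointed $G$-spaces whose fixed point spaces are simply connected and rational is equivalent to the category of $R$-Lie algebras $\mathfrak L$ with the following properties:
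\begin{enumerate}
\item each $R(\sigma)$-module $\mathfrak L(\sigma)$ is complete;
\item each fibre $\Q\otimes_{R(\sigma)}\mathfrak L(\sigma)$ has cohomology only in negative degrees;
\item every morphism of flags that preserves the bottom induces an equivalence on fibres.
\end{enumerate}
The fibre at $\sigma$ is Quillen's Lie model of $X^{b(\sigma)}$.
\end{theo}

\begin{proof}
By \cite{Quillen}, pointed simply connected rational spaces are equivalent to Lie algebras in $\Dd(\Q)$ with cohomology in negative degrees. So the $G$-spaces in question are the functors from $\Oo^{\op}$ to such Lie algebras. By Proposition \ref{Localization}, $\beta^*$ identifies these with the functors on $\Ss$ that invert the morphisms preserving the bottom. By Proposition \ref{KoszulFamily} and Theorem \ref{Formality}, $p_*$ identifies Lie algebras in $\Fun(\Ss,\Dd(\Q))$ with the $R$-Lie algebras satisfying (1), and its inverse takes fibres.
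\end{proof}

\section{A model for $G$-manifolds}\label{Sec6}

In this last section, we compute the model from differential forms and apply it to K\"ahler manifolds. We say that two $G$-spaces have the same \emph{real $G$-homotopy type} if their real cochains are equivalent in $\Fun(\Oo,\CAlg_\R)$.

\begin{cor}\label{RealType}
Two $G$-manifolds have the same real $G$-homotopy type if and only if their real Cartan diagrams are quasi-isomorphic as algebras over the diagram $\sigma\mapsto\Sym(\mathfrak w_\sigma^*)^{W_\sigma^e}$.
\end{cor}

\begin{proof}
The proof of Theorem \ref{CochainTh} works over $\R$, with the equivalence $\Aa_\R(*)\simeq\Omega_\Ff(*)$ of Proposition \ref{deRham}. By the naturality in that proposition, the real cochains of $M$ then correspond to the $\Omega_\Ff(*)$-algebra $\Omega_\Ff(M)$.
\end{proof}

By a \emph{Hamiltonian K\"ahler $G$-manifold} we mean a compact K\"ahler manifold on which $G$ acts by holomorphic isometries, such that every fundamental vector field has a Hamiltonian function. Morphisms are equivariant holomorphic maps. If $X$ is such a manifold, then $X^{t(\sigma)}$ is a Hamiltonian K\"ahler $W_\sigma^e$-manifold, since Hamiltonian functions restrict to it.

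Let $W$ be compact and connected, and let $M$ be a Hamiltonian K\"ahler $W$-manifold. We bigrade the complex Cartan complex $\Omega=\Omega_W(M)$ by placing $\Sym^j(\mathfrak w^*)\otimes\Omega^{a,b}(M)$ in bidegree $(a+j,b+j)$. Then $d_W=D'+D''$, where
\[
D'=\partial-\textstyle\sum_\alpha u^\alpha\iota_{\xi_\alpha^{0,1}}\qquad\text{and}\qquad D''=\bar\partial-\sum_\alpha u^\alpha\iota_{\xi_\alpha^{1,0}}
\]
are derivations of bidegrees $(1,0)$ and $(0,1)$. So $\Omega$ is a double complex. The next lemma is a form of the equivariant $\partial\bar\partial$-lemma of \cite{Teleman,Lillywhite}. We include a proof for completeness.

\begin{lem}\label{ddbar}
The maps of cdgas
\[
(\Omega,d_W)\longleftarrow(\ker D'',D')\longrightarrow(H^*(\Omega,D''),D')
\]
are quasi-isomorphisms, and the differential of the right-hand term is zero.
\end{lem}

\begin{proof}
Filter $\Omega$ by polynomial degree. The filtration is finite in each total degree, and $D'$ and $D''$ induce $\partial$ and $\bar\partial$ on the associated graded. The connected group $W$ acts trivially on the Dolbeault cohomology of $M$, by the Hodge decomposition. So the spectral sequence for $D''$ has $E_1=\Sym(\mathfrak w^*)^W\otimes H^*_{\bar\partial}(M)$.

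By Kirwan's theorem \cite[Proposition 5.8]{Kirwan}, $H_W^*(M;\C)$ is additively isomorphic to $H^*(BW;\C)\otimes H^*(M;\C)$. Hence the two ends of
\[
\dim H^n(\Omega,d_W)\leq\dim H^n(\Omega,D'')\leq\dim E_1^n
\]
agree for all $n$, and the spectral sequence degenerates at $E_1$. By \cite[Proposition 1.3.2]{Deligne}, $D''$ is strict for the filtration. The associated graded of $\im D''$ is therefore $(\Sym(\mathfrak w^*)\otimes\im\bar\partial)^W$. It is acyclic for $\partial$, by the $\partial\bar\partial$-lemma on $M$ and averaging. So $(\im D'',D')$ is acyclic.

Up to a shift, this complex is both the cokernel of the left map and the kernel of the right map. So both maps are quasi-isomorphisms. The differential on $H^*(\Omega,D'')$ vanishes because the first inequality above is an equality.
\end{proof}

For a $G$-space $X$, let $\Hh(X)$ be the $R$-algebra $\sigma\mapsto H^*_{W_\sigma^e}(X^{t(\sigma)};\Q)$, with zero differential.

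\begin{theo}\label{KaehlerTh}
The equivalence $\Aa(*)\simeq R$ can be chosen so that there is an equivalence of $R$-algebras $\Aa(X)\simeq\Hh(X)$, natural in Hamiltonian K\"ahler $G$-manifolds $X$ and inducing the identity on cohomology.
\end{theo}

\begin{proof}
Let $\mathcal K$ be a small skeleton of the category of Hamiltonian K\"ahler $G$-manifolds. We regard $(\sigma,X)\mapsto\Aa(X)(\sigma)$ as a diagram on the $1$-category $\Ff\times\mathcal K^{\op}$. The spaces $X_\sigma$ are of finite type, so by Proposition \ref{deRham} the complexification of this diagram is given by the Cartan complexes. All its structure maps preserve the bigrading. Hence the maps of Lemma \ref{ddbar} are natural, and the complexification is equivalent to a diagram with zero differential.

Lemma \ref{Descent} now gives an equivalence $\Aa(X)\simeq\Hh(X)$ of diagrams on $\Ff$, natural in $X\in\mathcal K$. We take its value at the point as the equivalence $\Aa(*)\simeq R$. Naturality for the map $X\to*$ then makes it an equivalence of $R$-algebras.
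\end{proof}

\begin{cor}\label{KaehlerCor}
Let $X$ and $Y$ be Hamiltonian K\"ahler $G$-manifolds whose isotropy groups lie in $\Cc$.
\begin{enumerate}
\item Suppose that the components of the fixed point sets of $Y$ are nilpotent, and let $Y_\Q$ be its objectwise rationalization. Then $\Map_G(X,Y_\Q)\simeq\Map_R(\Hh(Y),\Hh(X))$. If $X$ satisfies the same assumption, then $X_\Q\simeq Y_\Q$ if and only if $\Hh(X)\cong\Hh(Y)$ as $R$-algebras.
\item There is an equivalence of commutative algebras $C^*(X/G;\Q)\simeq\lim_\Ff\Hh(X)$. In particular,
\[
H^n(X/G;\Q)\cong\bigoplus_{i+j=n}\lim\nolimits^i_\Ff\Hh^j(X).
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{SullivanTh}, $Y_\Q$ is rational of finite type and $\Aa(Y_\Q)\simeq\Aa(Y)$. So (1) follows from Theorems \ref{MainTh} and \ref{KaehlerTh}.

For (2), the orbit space of a $G$-CW complex is the colimit of its presheaf of fixed points. Indeed, both constructions preserve homotopy colimits and send orbits to a point. Since $\lambda^*$ is fully faithful and preserves constant functors, it does not change limits. Therefore
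\[
C^*(X/G;\Q)\simeq\lim\nolimits_\Oo C^*(X;\Q)\simeq\lim\nolimits_\Ss\lambda^*C^*(X;\Q)\simeq\lim\nolimits_\Ff\Aa(X),
\]
and we conclude by Theorem \ref{KaehlerTh}.
\end{proof}

\end{document}
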